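\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{The Airy point process and coupled Painlev\'e II equations:\\ uniqueness, pole-free solutions and connection formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claeys and Doeraene expressed the generating function of the Airy point process on $k$ intervals through a solution of a system of coupled Painlev\'e II equations. We extend their formula to every complex measurable symbol that satisfies the natural trace condition. We show that the associated boundary value problem has exactly one short-range solution, and that the short-range condition is automatic for piecewise constant symbols and, among real solutions, for bounded non-increasing ones. For a bounded real symbol, the solution exists on the whole line if and only if the symbol is non-negative. For $k$ intervals we solve the connection problem in this entire range. The behavior at $-\infty$ is of Ablowitz-Segur, Hastings-McLeod or finite-gap type, according to where the symbol vanishes.
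\end{abstract}

\section{Introduction}

The points $\zeta_1>\zeta_2>\cdots$ of the Airy point process model the extreme eigenvalues of large Hermitian random matrices. The process is determinantal, with kernel
\[
K^{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty \Ai(x+r)\Ai(y+r)\,dr,
\]
and its link with the Painlev\'e II equation goes back to Tracy and Widom \cite{TW}.

\paragraph{Generating function.}
Given a measurable function $s:\R\to\C$, called the symbol, we write $\sigma=1-s$ and $K_\xi(\lambda,\mu)=K^\Ai(\xi+\lambda,\xi+\mu)$. We study
\begin{equation}\label{F}
F(\xi)=\mathbb E\prod_{i}s(\zeta_i-\xi)=\det(1-K_\xi\sigma)
\end{equation}
under the sole assumption
\begin{equation}\label{H}
\int_\R|\sigma(\lambda)|K_\xi(\lambda,\lambda)\,d\lambda<\infty\qquad\text{for all }\xi\in\R .
\end{equation}
This says that $\sum_i|\sigma(\zeta_i-\xi)|$ has finite mean. For bounded $\sigma$ it is equivalent to $\int_{-\infty}^0|\sigma||\lambda|^{1/2}d\lambda<\infty$. If $0\le\sigma\le1$ violates it, the expectation in \eqref{F} is identically zero.

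The generating function for the numbers of points in $k$ intervals corresponds to the \emph{step symbols}
\begin{equation}\label{step}
s=s_j\ \text{ on }(x_j,x_{j-1}),\qquad +\infty=x_0>x_1>\dots>x_k>x_{k+1}=-\infty,\qquad s_{k+1}=1 .
\end{equation}
For $s_j\in[0,1]$ with $s_j\ne s_{j+1}$, Claeys and Doeraene \cite[Theorem 1.1]{CD} proved that $F(0)=\exp(-\int_0^\infty\xi\sum_ju_j(\xi)^2d\xi)$ for some solution of the system
\begin{equation}\label{system}
u_j''=(\xi+x_j)u_j+2u_j\sum_{l=1}^ku_l^2,\qquad j=1,\dots,k,
\end{equation}
which satisfies
\begin{equation}\label{bc}
u_j(\xi)=\sqrt{s_{j+1}-s_j}\,\Ai(\xi+x_j)(1+o(1)),\qquad\xi\to+\infty .
\end{equation}
A related formula for $k=2$ is due to Xu and Dai \cite{XD}. The paper \cite{CD} leaves open whether \eqref{bc} determines the solution, and does not describe the solution as $\xi\to-\infty$. For $k=1$ both questions have classical answers \cite{HM,SA,DZ}. We answer them for all $k$.

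\paragraph{Tracy-Widom formula.}
For a general symbol, \eqref{system}--\eqref{bc} is replaced by the integro-differential problem of Amir, Corwin and Quastel \cite{ACQ},
\begin{gather}
\partial_\xi^2\phi(\xi,\lambda)=(\xi+\lambda+2Q(\xi))\phi(\xi,\lambda),\qquad \phi(\xi,\lambda)\sim\Ai(\xi+\lambda)\ \text{ as }\xi\to+\infty,\label{lin}\\
Q(\xi)=\int_\R\phi(\xi,\lambda)^2\,d\sigma(\lambda).\label{trace}
\end{gather}
A solution is a pair $(\phi,Q)$ defined on a half-line $\xi>\xi_0$, with $Q$ continuous. The boundary condition is imposed for each fixed $\lambda\in\R$. If $\sigma$ is not of bounded variation, we read the integral in \eqref{trace} as $-\int\sigma\,\partial_\lambda(\phi^2)\,d\lambda$. With $\br x=1+|x|$, we call $Q$, or the solution, \emph{short-range} if
\[
\|Q\|_\xi:=\sup_{\lambda\in\R}\int_\xi^\infty|Q(\eta)|\br{\eta+\lambda}^{-1/2}d\eta<\infty\qquad\text{for }\xi>\xi_0 .
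\]
This is weaker than integrability at $+\infty$. For short-range $Q$, Lemma \ref{lem:lin} shows that $\int\sigma\,\partial_\lambda(\phi^2)d\lambda$ converges absolutely, and that the two readings of \eqref{trace} agree when $\sigma$ has bounded variation.

\begin{theorem}\label{thm:TW}
Let $s:\R\to\C$ satisfy \eqref{H}. Let $\xi_*$ be the largest real zero of $F$, with $\xi_*=-\infty$ if there is none.
\begin{enumerate}
\item The problem \eqref{lin}--\eqref{trace} has a short-range solution on $(\xi_*,+\infty)$, and every short-range solution is a restriction of it.
\item For $\xi>\xi_*$ we have, with an improper inner integral,
\begin{equation}\label{TWformula}
F(\xi)=\exp\left(-\int_\xi^\infty\int_\eta^\infty Q(r)\,dr\,d\eta\right).
\end{equation}
\item If $s$ is a step symbol, every solution is short-range. If $\sigma$ is bounded and non-decreasing, every real-valued solution is short-range.
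\end{enumerate}
\end{theorem}

\begin{remark}
In the two cases of part 3, the exponent in \eqref{TWformula} equals $-\int_\xi^\infty(\eta-\xi)Q(\eta)d\eta$. For a step symbol, $u_j=\sqrt{s_{j+1}-s_j}\,\phi(\cdot,x_j)$ and $Q=\sum_ju_j^2$. We thus obtain the theorem of \cite{CD} for all $\vec s\in\C^k$, on the maximal interval and with uniqueness.
\end{remark}

\begin{remark}
Formula \eqref{TWformula} was known for piecewise smooth $\sigma$ with values in $[0,1]$. Following \cite{ACQ}, the non-decreasing case was treated in \cite{CCR}, and the case $\sigma=\Or(|\lambda|^{-3/2-\kappa})$ at $-\infty$ in \cite{CGRT}. The latter paper proves uniqueness for the linear problem \eqref{lin} with $Q$ given. Bothner, Cafasso and Tarricone \cite{BCT} state the formula, with uniqueness, for multiples of increasing weights whose derivative decays exponentially, and they conjecture that power decay suffices. Theorem \ref{thm:TW} confirms this, with the optimal decay, for positive multiples and the first member of their hierarchy. Outside the two cases of part 3, we prove uniqueness only among short-range solutions.
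\end{remark}

\paragraph{Pole-free solutions.}
The next result finds the exact range of real parameters in which the solution is global.

\begin{theorem}\label{thm:poles}\hfill
\begin{enumerate}
\item Let $s$ be real, bounded, and satisfy \eqref{H}. The solution in Theorem \ref{thm:TW} exists on all of $\R$ if and only if $s\ge0$ almost everywhere.
\item Let $\vec u$ solve \eqref{system} on a half-line $(\xi_0,+\infty)$, and suppose that $\vec u$ is either real-valued or bounded near $+\infty$. Then $u_j=c_j\Ai(\xi+x_j)(1+o(1))$ for some $\vec c\in\C^k$, and $\vec c$ determines $\vec u$. The map $\vec u\mapsto\vec c$ is a bijection from the real solutions of \eqref{system} on $\R$ onto the closed unit ball of $\R^k$.
\end{enumerate}
\end{theorem}

\paragraph{Asymptotics for the solutions as $\xi\to-\infty$.}
Now let $s$ be a step symbol with $s_1,\dots,s_k\ge0$, and put $t=-\xi$. We may assume that $s_j\neq s_{j+1}$, since otherwise $u_j\equiv0$. Square roots of negative numbers are taken in $i\R_+$.

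We call \emph{gaps} the bounded intervals $(x_j,x_{j-1})$ on which $s=0$. We list them from right to left as $J_l=(\alpha_l,\beta_l)$, $l=1,\dots,m$, where $m\ge0$. For a number $b\ge x_1$ chosen below, let
\[
E=(-\infty,b]\setminus\bigcup_lJ_l,\qquad R(z)=(z-b)\prod_{l}(z-\alpha_l)(z-\beta_l),
\]
with $\sqrt R$ analytic off $E$ and positive on $(b,\infty)$. Let $\Pi$ be the polynomial determined by
\begin{equation}\label{Pi}
\frac{\Pi(z)}{\sqrt{R(z)}}=z^{1/2}-\frac t2z^{-1/2}+\Or(z^{-3/2})\quad(z\to\infty),\qquad\int_{J_l}\frac{\Pi}{\sqrt R}\,dz=0\quad(l=1,\dots,m).
\end{equation}
There are two cases.
\begin{itemize}
\item If $s_1=0$, we take $b=x_1$ and set $\tau=t$.
\item If $s_1>0$, we take $b=t+\Or(1)$ such that $\Pi(b)=0$, and set $\tau=t^{1/2}$.
\end{itemize}

We need three functions that are analytic in the upper half plane and real on $(b,\infty)$. On the real line they denote boundary values from above. The first is $g(z)=\int_b^z\Pi/\sqrt R$. The second is $d$, whose real part is the bounded harmonic function in $\C\setminus E$ with boundary values $\frac12\log s$. The third is $G_\gamma$, whose real part is the Green function of $\C\setminus E$ with pole at $\gamma$; we set $G_\gamma=0$ if $\gamma\in E$. The imaginary parts of $g$ and $d$ are constant on each gap.

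Let $\omega_n$ be the harmonic measure in $\C\setminus E$ of the part of $E$ to the right of $J_n$. Let $\gamma_l\in[\alpha_l,\beta_l]$ and $\epsilon_l=\pm1$ solve the real Jacobi inversion problem
\begin{equation}\label{Jacobi}
\frac1\pi\Im(g+d)\big|_{J_n}+\frac12\sum_{l=1}^m\epsilon_l\,\omega_n(\gamma_l)\equiv\frac n2\pmod 1,\qquad n=1,\dots,m .
\end{equation}
The solution exists and is unique, apart from the irrelevant sign $\epsilon_l$ when $\gamma_l$ is an endpoint. Finally, set
\[
P(z)=\prod_{l}(z-\gamma_l),\qquad\rho=\big(P/\sqrt R\big)^{1/2},\qquad h=g+d+\frac12\sum_l\epsilon_lG_{\gamma_l},
\]
with $\rho>0$ on $(b,\infty)$. The existence of all these objects is checked in Section \ref{sec:RH}.

\begin{theorem}\label{thm:conn}
Let $s_1,\dots,s_k\in[0,\infty)$ with $s_j\ne s_{j+1}$, and let $\vec u$ solve \eqref{system}--\eqref{bc}. The following holds as $t\to+\infty$.
\begin{enumerate}
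\item If $s_js_{j+1}\neq0$, then
\[
u_j(-t)=\sqrt{2\nu_j}\,|\rho(x_j)|\left[\cos\Big(\theta_j-\arg\Gamma(1+i\nu_j)+\frac\pi4\Big)+\Or(\tau^{-1})\right],
\]
where
\[
\nu_j=\frac1{2\pi}\log\frac{s_{j+1}}{s_j},\qquad\theta_j=\lim_{x\to x_j}\Big(\Im h(x)+\nu_j\log\big|2g'(x_j)(x-x_j)\big|\Big).
\]
\item If $s_js_{j+1}=0$, then
\[
u_j(-t)=\pm\sqrt{-\frac{\Pi(x_j)P(x_j)}{R'(x_j)}}+\Or(t^{-1/2}).
\]
The sign is that of the real function $\rho e^{-h}$ next to $x_j$, on the side where $s=0$.
\item We have $(\log F)'(-t)=p_0+\Or(t^{-1})$, where $p_0=p_0(t)$ is defined by
\[
h(z)=\tfrac23(z-t)^{3/2}-p_0z^{-1/2}+\Or(z^{-3/2}),\qquad z\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $s_1>0$, the amplitudes in parts 1 and 2 are of order $t^{-1/4}$ and $1$. If $s_1=0$, they are of order $1$ and $t^{1/2}$. In that case $E$ is fixed and $g$ is affine in $t$, so \eqref{Jacobi} is a linear flow on an $m$-dimensional torus.
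\end{remark}

\begin{remark}
Charlier and Claeys \cite{CC} found the asymptotics of the determinant, including the constant, when $s_2,\dots,s_k>0$ and the $x_j$ are dilated to $-\infty$. Gap probabilities of genus one were treated under the same dilation in \cite{BCL1,BCL2,KM}. A dilation changes the system \eqref{system}, so these results do not describe a fixed solution. Sinitsyn \cite{Sin} used a WKB method to obtain connection formulas for generic purely imaginary solutions of \eqref{system}, which grow at $+\infty$. The decaying solutions lie on the singular locus of his formulas and are not treated there. Part 3 determines $\log F(-t)$ up to $\Or(\log t)$; we do not compute the remaining terms.
\end{remark}

\paragraph{Outline.}
Section \ref{sec:ex} makes the theorems explicit in several cases. Section \ref{sec:diff} proves Theorems \ref{thm:TW} and \ref{thm:poles} by resolvent identities and Volterra estimates. Section \ref{sec:RH} proves Theorem \ref{thm:conn} by a steepest descent analysis of a Riemann-Hilbert (RH) problem.

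\section{Examples and applications}\label{sec:ex}

\paragraph{Gap probabilities for Borel sets.}
Let $A$ be any Borel set with $\int_{A\cap\R_-}|\lambda|^{1/2}d\lambda<\infty$. The probability that $A+\xi$ contains no point is given by \eqref{TWformula} for every real $\xi$, with $Q=-\int_A\partial_\lambda(\phi^2)\,d\lambda$. For all other Borel sets this probability is zero.

\paragraph{Ablowitz-Segur type solutions.}
If $m=0$, put $r_l=\sqrt{b-x_l}$. Summing over the $l$ with $x_l<b$, we have
\[
d(z)=-i\sum_l\nu_l\log\frac{\sqrt{z-b}-ir_l}{\sqrt{z-b}+ir_l},
\]
and therefore
\begin{equation}\label{theta0}
\theta_j=\Im g(x_j)+\nu_j\log\big(8r_j^2|g'(x_j)|\big)+\sum_{l\neq j}\nu_l\log\frac{(r_j+r_l)^2}{|x_j-x_l|}.
\end{equation}
If all $s_j$ are positive, then $b=t$ and $g=\frac23(z-t)^{3/2}$. Theorem \ref{thm:conn} gives
\begin{multline}\label{AS}
u_j(-t)=\frac{\sqrt{2\nu_j}}{t^{1/4}}\cos\Big(\frac23(t-x_j)^{3/2}-\frac32\nu_j\log(4t)-\sum_{l\ne j}\nu_l\log\frac{4t}{|x_j-x_l|}\\+\arg\Gamma(1+i\nu_j)-\frac\pi4\Big)+\Or(t^{-3/4}).
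\end{multline}
For $k=1$ this is the classical connection formula \cite{SA,DZ}. For $s_1>\dots>s_k>1$ it says that the phases called $\Phi_j$ in \cite{Sin} vanish modulo $\pi$, which is the singular locus mentioned above.

\paragraph{Hastings-McLeod type solutions.}
Let $s_1=0$ and $s_2,\dots,s_k>0$. Then $r_j=\sqrt{x_1-x_j}$ and $g=\frac23(z-x_1)^{3/2}-(t-x_1)(z-x_1)^{1/2}$. We find $u_1(-t)=\sqrt{t/2}+\Or(t^{-1/2})$ and, by \eqref{theta0}, for $j\ge2$,
\begin{multline}\label{HMtype}
u_j(-t)=\sqrt{\frac{2\nu_j}{r_j}}\cos\Big(r_j(t-x_1)+\frac23r_j^3-\nu_j\log(4r_jt)-\sum_{l\ne1,j}\nu_l\log\frac{r_j+r_l}{|r_j-r_l|}\\+\arg\Gamma(1+i\nu_j)-\frac\pi4\Big)+\Or(t^{-1}).
\end{multline}
Up to signs and the removal of zero components, \eqref{AS} covers the open ball in Theorem \ref{thm:poles} and the present case covers its boundary. Together they describe every real solution of \eqref{system} on $\R$.

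\paragraph{A bounded gap.}
The probability that an interval is empty corresponds to $k=2$ and $\vec s=(1,0)$. After a translation, $x_1=-x_2=\ell>0$. Then
\begin{equation}\label{onegap}
\begin{aligned}
u_1(-t)^2&=-\ell\sin^2\big(\tfrac23t^{3/2}\big)+\Or(t^{-1/2}\log t),\\
u_2(-t)^2&=\ell\cos^2\big(\tfrac23t^{3/2}\big)+\Or(t^{-1/2}\log t).
\end{aligned}
\end{equation}
Indeed, $d=0$, and \eqref{Pi} gives $\Pi=(z-b)(z-c_1)$ with $c_1=\Or(t^{-1})$ and $b=t-2c_1$. An integration by parts yields
\[
\Im g|_{J_1}=-\int_\ell^b\frac{(x-c_1)\sqrt{b-x}}{\sqrt{x^2-\ell^2}}\,dx=-\tfrac23t^{3/2}+\Or(t^{-1/2}\log t).
\]
On $J_1$, $\omega_1'$ is proportional to $1/\sqrt R$, so $\omega_1(\gamma)=1-\frac1\pi\arccos(\gamma/\ell)+\Or(t^{-1})$. Hence \eqref{Jacobi} gives $\gamma_1=\ell\cos(\frac43t^{3/2})+\Or(t^{-1/2}\log t)$. Part 2 of Theorem \ref{thm:conn} gives $u_{1}^2=\frac12(\gamma_1-\ell)$ and $u_{2}^2=\frac12(\gamma_1+\ell)$ up to $\Or(t^{-1/2})$, and \eqref{onegap} follows. This solution neither grows nor decays at $-\infty$, which does not happen for $k=1$.

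\section{Differential identities and uniqueness}\label{sec:diff}

\subsection{The linear equation}

Write $x_\pm=\max(\pm x,0)$ and
\[
W(x)=e^{-\frac43x_+^{3/2}},\qquad w(x)=\br x^{-1/4}W(x)^{1/2},\qquad q(\xi)=\int_\R|\sigma(\lambda)|W(\xi+\lambda)\,d\lambda .
\]
The Airy asymptotics give $\br x^{1/2}W(x)\le CK^\Ai(x-1,x-1)$, and a direct estimate gives $\|W(\cdot+\lambda)\|_\xi\le C\br{\xi+\lambda}^{1/2}W(\xi+\lambda)$. By \eqref{H},
\begin{equation}\label{qnorm}
\|q\|_\xi\le C\int_\R|\sigma(\lambda)|\br{\xi+\lambda}^{1/2}W(\xi+\lambda)\,d\lambda<\infty ,
\end{equation}
and both sides tend to $0$ as $\xi\to+\infty$.

\begin{lemma}\label{lem:lin}
Let $Q$ be continuous with $\int^\infty|Q(\eta)|\eta^{-1/2}d\eta<\infty$. Then \eqref{lin} has a unique solution $\phi_Q$. It is analytic in $\lambda$ near $\R$, its boundary condition holds uniformly in a complex neighborhood of each real $\lambda$, and
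\begin{equation}\label{phibound}
|\phi_Q(\xi,\lambda)|\le Cw(\xi+\lambda)\exp\Big(C\int_\xi^\infty|Q(\eta)|\br{\eta+\lambda}^{-1/2}d\eta\Big),\qquad\lambda\in\R .
\end{equation}
If $\|Q\|_\xi\le r$ and $\|\tilde Q\|_\xi\le r$, then for real $\lambda$
\begin{equation}\label{dbound}
|\partial_\lambda\phi_Q^2|\le C_rW(\xi+\lambda),\qquad|\partial_\lambda(\phi_Q^2-\phi_{\tilde Q}^2)|\le C_rW(\xi+\lambda)\|Q-\tilde Q\|_\xi .
\end{equation}
\end{lemma}

\begin{proof}
The region $\mathcal S=\{x+iy:|y|\le\br{x_-}^{-1/2}\}$ is invariant under translations to the right. In it, $|\Ai|\le Cw(x)$ and $|\Bi|\le C\br x^{-1/2}/w(x)$. Put $\mathcal G(z,z')=\pi(\Ai(z)\Bi(z')-\Bi(z)\Ai(z'))$. Since $W$ is non-increasing, points $z,z'\in\mathcal S$ with real parts $x\le x'$ satisfy
\[
|\mathcal G(z,z')|\,w(x')\le Cw(x)\br{x'}^{-1/2}.
\]
For $\xi+\lambda\in\mathcal S$ we can therefore solve
\[
\phi(\xi,\lambda)=\Ai(\xi+\lambda)+2\int_\xi^\infty\mathcal G(\xi+\lambda,\eta+\lambda)Q(\eta)\phi(\eta,\lambda)\,d\eta
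\]
by iteration. The $n$-th term is at most $Cw(\xi+\Re\lambda)(CI)^n/n!$, where $I$ is the integral in \eqref{phibound} at $\Re\lambda$. This gives existence, analyticity, the boundary condition and \eqref{phibound}. The second solution $\phi\int^\xi\phi^{-2}$ is unbounded, so $\phi_Q$ is unique.

Subtracting the equations for $Q$ and $\tilde Q$ and iterating again gives $|\phi_Q-\phi_{\tilde Q}|\le C_rw(\xi+\Re\lambda)\|Q-\tilde Q\|_\xi$. The disk of radius $\frac12\br x^{-1/2}$ around a real point $x$ lies in $\mathcal S$, and $w$ varies by a bounded factor on it. Cauchy's estimate on this disk proves \eqref{dbound}.
\end{proof}

\subsection{Differential identities}

We use the resolvent method of \cite{TW,ACQ}, arranged so that $\sigma$ is never differentiated. Let $\mathcal H=L^2(|\sigma|d\lambda)$, with the bilinear form $(f_1,f_2)=\int f_1f_2\,\sigma\,d\lambda$. Put $a=a_\xi=\Ai(\xi+\cdot)$ and $a'=\Ai'(\xi+\cdot)$. By \eqref{qnorm}, $\xi\mapsto a_\xi$ is a $C^1$ map into $\mathcal H$ with derivative $a'$. The operator
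\begin{equation}\label{Kop}
\K=K_\xi\sigma=\int_\xi^\infty a_\eta\,(a_\eta,\cdot)\,d\eta
\end{equation}
is symmetric for the bilinear form, and its trace norm is at most the integral in \eqref{H}. In particular $F\to1$ at $+\infty$. For $\xi>\xi_*$ define
\begin{equation}\label{defphi}
\phi=(1-\K)^{-1}a,\qquad\chi=(1-\K)^{-1}a',\qquad p=(a,\phi),\qquad v=(a',\phi)=(a,\chi).
\end{equation}
We extend $\phi$ and $\chi$ to all $\lambda$ by $\phi=a+\K\phi$ and $\chi=a'+\K\chi$. From \eqref{Kop} we get $\partial_\xi\K=-a(a,\cdot)$ and $\partial_\xi(1-\K)^{-1}=-\phi(\phi,\cdot)$. Hence
\begin{equation}\label{pQ}
(\log F)'=p,\qquad Q:=-p'=p^2-2v .
\end{equation}
Since $p\to0$ at $+\infty$, this function $Q$ satisfies \eqref{TWformula}.

\begin{proposition}\label{prop:compact}
If $\sigma$ has compact support, then $(\phi,Q)$ is a short-range solution on $(\xi_*,\infty)$.
\end{proposition}

\begin{proof}
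We compute with functions of $\lambda$ on any compact interval containing the support. The integrable form of the kernel gives $[\lambda,\K]=a(a',\cdot)-a'(a,\cdot)$. Thus $(1-\K)(\lambda\phi)=\lambda a+va-pa'$, that is, $(1-\K)^{-1}(\lambda a)=(\lambda-v)\phi+p\chi$. Using $\partial_\xi a'=(\xi+\lambda)a$, we find
\[
\partial_\xi\phi=\chi-p\phi,\qquad\partial_\xi\chi=(\xi+\lambda-2v)\phi+p\chi .
\]
Eliminating $\chi$ and using \eqref{pQ} gives the differential equation in \eqref{lin}.

Next, $K_\xi$ is symmetric and $(\partial_\lambda+\partial_\mu)K_\xi(\lambda,\mu)=-a(\lambda)a(\mu)$. Differentiating $\phi=a+\K\phi$ in $\lambda$ therefore gives
\[
2(\phi,\partial_\lambda\phi)=2v+\iint(\sigma\phi)(\lambda)\,(\partial_\lambda+\partial_\mu)K_\xi(\lambda,\mu)\,(\sigma\phi)(\mu)\,d\lambda\,d\mu=2v-p^2=-Q .
\]
This is \eqref{trace}. For fixed $\lambda$ and large $\xi$ we have $|K_\xi(\lambda,\mu)|\le C\Ai(\xi+\lambda)K_\xi(\mu,\mu)^{1/2}$, so $\K\phi=o(a)$. This is the boundary condition. Finally, $p$ and $v$ decay faster than exponentially, so $Q$ is integrable at $+\infty$.
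\end{proof}

\subsection{Proof of Theorem \ref{thm:TW}, parts 1 and 2}

\paragraph{Existence.}
Let $\sigma_n=\sigma1_{[-n,n]}$, and give the index $n$ to the corresponding objects. By \eqref{Kop}, $\K_n\to\K$ in trace norm on $\mathcal H$, uniformly on right half-lines. Fix $\xi_1>\xi_*$. For large $n$, $F_n$ has no zero in $[\xi_1,\infty)$. On this half-line, \eqref{defphi} and \eqref{pQ} show that $\phi_n\to\phi$ pointwise and $Q_n\to Q$ locally uniformly.

If $\|Q_n\|_\xi\le1$, then Proposition \ref{prop:compact} and \eqref{dbound} give $|Q_n|\le C_1q$ on $[\xi,\infty)$. Choose $\xi_2\ge\xi_1$ with $C_1\|q\|_{\xi_2}<1$. The continuous function $\xi\mapsto\|Q_n\|_\xi$ tends to $0$ at $+\infty$ and cannot equal $1$ for $\xi\ge\xi_2$. Hence $|Q_n|\le C_1q$ on $[\xi_2,\infty)$ for all large $n$. It follows from \eqref{qnorm} that $Q$ is short-range and that $\|Q_n-Q\|_{\xi_1}\to0$. Lemma \ref{lem:lin} and its proof now show that $\phi=\phi_Q$, and allow us to pass to the limit in \eqref{trace}. Thus \eqref{defphi}--\eqref{pQ} define a short-range solution, which satisfies \eqref{TWformula}.

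\paragraph{Uniqueness.}
Let $Q$ and $\tilde Q$ belong to two short-range solutions defined on $[\xi_1,\infty)$. By \eqref{trace} and \eqref{dbound},
\[
|Q(\xi)-\tilde Q(\xi)|\le Cq(\xi)\|Q-\tilde Q\|_\xi,\qquad\xi\ge\xi_1 .
\]
Taking norms shows that $Q=\tilde Q$ on $[\xi_2,\infty)$ as soon as $C\|q\|_{\xi_2}<1$. For $\xi<\xi_2$ we then have $\|Q-\tilde Q\|_\xi\le\int_\xi^{\xi_2}|Q-\tilde Q|$, and Gronwall's inequality gives $Q=\tilde Q$ on $[\xi_1,\infty)$. If a short-range solution extended beyond a finite $\xi_*$, then $(\log F)''=-Q$ would stay bounded as $\xi\downarrow\xi_*$. This contradicts $F(\xi_*)=0$. \qed

\subsection{Proof of Theorem \ref{thm:TW}, part 3}

For a step symbol, $Q$ is a finite sum of rapidly decaying terms. Now let $\sigma$ be bounded and non-decreasing, and let $(\phi,Q)$ be a real solution, so that $Q\ge0$. We prove in three steps that $Q$ is integrable at $+\infty$. Primes denote $\xi$-derivatives.

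\paragraph{A weak bound.}
The function $r=\phi(\cdot,0)/\Ai$ tends to $1$ and satisfies $(\Ai^2r')'=2Q\Ai^2r\ge0$ for $\xi\ge\xi_1$, with $\xi_1$ large. The monotone function $\Ai^2r'$ must tend to $0$, since $r$ is bounded. Integrating twice gives
\[
r(\xi_1)-1=2\int_{\xi_1}^\infty Q(\eta)r(\eta)\Big(\Ai(\eta)^2\int_{\xi_1}^\eta\Ai^{-2}\Big)d\eta .
\]
The bracket behaves like $1/(2\sqrt\eta)$. Hence
\begin{equation}\label{weak}
\int^\infty Q(\eta)\eta^{-1/2}d\eta<\infty ,
\end{equation}
and $\phi=\phi_Q$ by Lemma \ref{lem:lin}.

\paragraph{A monotonicity formula.}
Let $\ell(\xi,\lambda)=\int_\xi^\infty\phi(\eta,\lambda)^2d\eta$. We claim that
\begin{equation}\label{mono}
\partial_\lambda\ell(\xi,\lambda)+\phi(\xi,\lambda)^2\ge0 .
\end{equation}
To see this we recover the $\lambda$-equation of the Lax pair. Fix $\lambda$. Write $\phi=\phi(\cdot,\lambda)$, $\psi_\mu=\phi(\cdot,\mu)$, $I_\mu(\xi)=\int_\xi^\infty\phi\psi_\mu$ and $\mathcal L=\partial_\xi^2-\xi-\lambda-2Q$. The Wronskian identity $(\mu-\lambda)I_\mu=\phi'\psi_\mu-\phi\psi_\mu'$ gives $\mathcal L(I_\mu\psi_\mu)=-2(\psi_\mu^2)'\phi$. Put $f=\int I_\mu\psi_\mu\,d\sigma(\mu)$. By the Cauchy-Schwarz inequality in $\mu$, this integral converges absolutely and
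\[
|f(\xi)|\le\int_\xi^\infty|\phi(\eta)|\,Q(\xi)^{1/2}Q(\eta)^{1/2}d\eta .
\]
We have $\mathcal Lf=-2Q'\phi$ in the sense of distributions. Differentiating \eqref{lin} shows that $\partial_\lambda\phi-\phi'$ solves the same equation. So $y=\partial_\lambda\phi-\phi'-f$ satisfies $\mathcal Ly=0$, and $y/\phi$ is either constant or tends to $\pm\infty$.

For large $\xi\le\eta$ we have $\phi(\eta)/\phi(\xi)\le Ce^{-c\sqrt\eta(\eta-\xi)}$. Together with $Q(\xi)^{1/2}Q(\eta)^{1/2}\le Q(\xi)+Q(\eta)$ and \eqref{weak}, this shows that $f/\phi$ is integrable at $+\infty$. Moreover,
\[
(\partial_\lambda\phi-\phi')/\phi=(\partial_\lambda-\partial_\xi)\log\big(\phi/\Ai(\xi+\lambda)\big),
\]
and by Lemma \ref{lem:lin} the integral of this function over $[\xi,\xi+1]$ tends to $0$. Hence $y=0$. Therefore
\[
\partial_\lambda\ell+\phi^2=2\int_\xi^\infty\phi f\,d\eta=\int I_\mu(\xi)^2d\sigma(\mu)\ge0 .
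\]

\paragraph{Integrability.}
Fix $\xi$, and let $\lambda=-T$ with $T\to\infty$. Write $(\phi,\phi')(\eta)$ as a combination of $(\Ai,\Ai')(\eta-T)$ and $(\Bi,\Bi')(\eta-T)$, with coefficient vector $\kappa(\eta)$. For $\xi\le\eta\le\frac{15}{16}T$, variation of constants gives $|\kappa'|\le CT^{-1/2}Q|\kappa|$. By \eqref{weak}, $T^{-1/2}\int_\xi^TQ\to0$. Thus, uniformly on this interval,
\[
\phi(\eta,-T)=A_T(T-\eta)^{-1/4}\Big[\cos\big(\tfrac23(T-\eta)^{3/2}+\vartheta_T\big)+o(1)\Big]
\]
for some $A_T>0$ and $\vartheta_T\in\R$. Consequently
\[
\ell(\xi,-T)\ge(\tfrac34+o(1))A_T^2T^{1/2},\qquad\phi(\xi,-T)^2\le(1+o(1))A_T^2T^{-1/2}.
\]
For large $T$, \eqref{mono} now gives $\frac{d}{dT}\ell(\xi,-T)\le\frac3{2T}\ell(\xi,-T)$. Hence $\ell(\xi,-T)=\Or(T^{3/2})$. By \eqref{phibound}, $\ell(\xi,\cdot)$ is bounded on right half-lines. Condition \eqref{H} gives $\int_{-\infty}^0|\lambda|^{3/2}d\sigma<\infty$, and so $\int_\xi^\infty Q=\int\ell(\xi,\lambda)\,d\sigma(\lambda)<\infty$. \qed

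\subsection{Proof of Theorem \ref{thm:poles}}

The Airy transform $\mathcal Af(\lambda)=\int\Ai(\lambda+\eta)f(\eta)d\eta$ is a unitary involution of $L^2(\R)$. Commuting the factors in \eqref{Kop} gives $F(\xi)=\det(1-T_\xi)$, where $T_\xi=1_{(\xi,\infty)}\mathcal A\sigma\mathcal A1_{(\xi,\infty)}$. This operator is self-adjoint and trace class. By \eqref{H}, it is norm continuous in $\xi$ and tends to $0$ at $+\infty$.

If $T_\xi f=f$, then $f$ is supported in $[\xi,\infty)$, so $\mathcal Af$ is entire, and $\int s|\mathcal Af|^2=0$. By \eqref{H}, $s$ is not almost everywhere zero. So if $s\ge0$ we get $f=0$, and $F$ has no real zero. This half of the argument appears in \cite{CCR}. Conversely, suppose that $\operatorname{ess\,sup}\sigma>1$. As $\xi\to-\infty$, $T_\xi$ tends strongly to $\mathcal A\sigma\mathcal A$, so its largest eigenvalue eventually exceeds $1$. By continuity it equals $1$ for some $\xi$. This proves part 1.

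For part 2, put $n=\sum_j|u_j|^2$. If $\vec u$ is real, then $n''\ge4n^2$ for $\xi\ge-x_k$. If $n'>0$ at such a point, $n$ blows up in finite time. Hence $n$ is eventually non-increasing, and $\vec u$ is bounded near $+\infty$.

If $\vec u$ is bounded, then $n''\ge n$ for large $\xi$, and so $n=\Or(e^{-\xi})$. Thus $Q=\sum_ju_j^2$ is short-range, and $u_j=c_j\phi_Q(\cdot,x_j)$ for some $c_j$. The pair $(\phi_Q,Q)$ solves \eqref{lin}--\eqref{trace} for the step symbol $s_j=1-\sum_{l\ge j}c_l^2$. By Theorem \ref{thm:TW}, $\vec c$ determines $\vec u$, and every $\vec c$ occurs. Real solutions correspond to real $\vec c$, and then $s\ge0$ means $\sum_jc_j^2\le1$. \qed

\section{Asymptotic analysis of the RH problem for $\Psi$}\label{sec:RH}

We work under the assumptions of Theorem \ref{thm:conn}, with $t$ large. We use the Deift-Zhou method \cite{DZ}, in the form developed for several intervals in \cite{DIZ} and applied to the Airy kernel in \cite{CC,BCL1,BCL2,KM}. When $s_1>0$, the point $b$ escapes to infinity while the gaps stay fixed, and all estimates must be uniform in this degeneration. To treat both cases together, set
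\[
B=1\ \text{ if }s_1=0,\qquad B=t\ \text{ if }s_1>0,\qquad\Lambda=B^{\sigma_3/4},
\]
where $\sigma_1,\sigma_3$ are the Pauli matrices. Note that $B^{1/2}\tau=t$. Constants $c,C>0$ are independent of $t$. We say that a matrix function $X$ is \emph{symmetric} if $X(\bar z)=\overline{X(z)}\sigma_3$.

\subsection{RH problem for $\Psi$}

Let $\psi=\frac12(i\Bi\pm\Ai)$ for $\pm\Im z>0$. With $\phi,\chi$ as in \eqref{defphi} at $\xi=-t$, we follow \cite{IIKS,CD} and define $\Psi(z)=Y(z)\Phi(z-t)$, where
\[
\Phi=2\sqrt\pi\mat{\Ai}{\psi}{\Ai'}{\psi'},\qquad Y(z)=I+\int_{x_k}^\infty\begin{pmatrix}\phi(\mu)\\\chi(\mu)\end{pmatrix}\begin{pmatrix}a'(\mu)&-a(\mu)\end{pmatrix}\frac{\sigma(\mu)\,d\mu}{z-\mu}.
\]
We open lenses along vertical lines, by means of
\[
L(z)=\mat10{\mp1/s(\Re z)}1\quad\text{if }\Re z\in E,\ \pm\Im z>0,\qquad L(z)=I\quad\text{otherwise}.
\]
The function $\Psi$ has the following properties.
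\begin{itemize}
\item[(a)] $\Psi$ is symmetric and analytic off $\R$. Its first column is $2\sqrt\pi(\phi,\chi)^T$, so
\begin{equation}\label{uPsi}
u_j(-t)=\frac{\sqrt{s_{j+1}-s_j}}{2\sqrt\pi}\,\Psi_{11}(x_j).
\end{equation}
\item[(b)] $\Psi_+=\Psi_-\mat1s01$ on $\R\setminus\{x_1,\dots,x_k\}$.
\item[(c)] As $z\to\infty$, we have $Y=I+\Or(z^{-1})$, $Y_{12}=-p/z+\Or(z^{-2})$, and
\[
\Psi L=Y(z)\,(z-t)^{-\sigma_3/4}M\big(I+\Or(z^{-3/2})\big)e^{-\frac23(z-t)^{3/2}\sigma_3},\qquad M=\mat1i{-1}i .
\]
\item[(d)] $\Psi$ has at most logarithmic singularities at the $x_j$.
\end{itemize}
Property (a) is the pair of equations $\phi=a+\K\phi$, $\chi=a'+\K\chi$. Property (b) follows from the Plemelj formula, $\psi_+-\psi_-=\Ai$ and $\Ai\,\psi'-\Ai'\psi=i/(2\pi)$. Property (c) is the usual Airy expansion. The value of $L$ in a vertical strip does not affect it, because $e^{\frac43z^{3/2}}$ is exponentially small there.

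The product $\Psi L$ has the jump
\begin{equation}\label{jumpE}
\mat0s{-1/s}0\qquad\text{on }E ,
\end{equation}
and no jump on the gaps. It keeps the jump (b) on $(b,\infty)$. On the vertical rays from $b$ and from the $x_j$, it has constant lower triangular jumps with unit diagonal.

\subsection{The $g$-function}

\begin{lemma}\label{lem:g}
For large $t$, $\Pi$ and $b$ exist, and $\Pi(z)=\prod_{l=0}^m(z-c_l)$. Here $c_0\asymp t$, and for $l\ge1$ the zero $c_l$ stays in a compact subset of $J_l$. We have $\Re g=0$ on $E$ and $g'\in i\R_+$ in the interior of $E$. For fixed $\delta>0$,
\begin{equation}\label{gdecay}
\Re g(x_j+iy)\le-c\,\tau\sqrt y,\qquad y\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
The first condition in \eqref{Pi} fixes the degree $m+1$ and the two leading coefficients. The others form a linear system for the remaining $m$ coefficients. It is non-singular, since a real polynomial of degree less than $m$ with a zero in each gap vanishes. So $\Pi$ exists and has a zero $c_l$ in each gap. Its last zero is
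\[
c_0=\frac{t+b}2+\sum_{l\ge1}\Big(\frac{\alpha_l+\beta_l}2-c_l\Big).
\]
If $s_1>0$, the intermediate value theorem gives $b$ with $c_0=b$ and $|b-t|\le\sum_l|J_l|$. By \eqref{Pi}, $c_l$ is the mean of a probability density on $J_l$ that is uniformly comparable to the arcsine density. So it stays away from the endpoints.

Write $g'=(z-c_0)\varrho$, with $\varrho=\prod_{l\ge1}(z-c_l)/\sqrt R$. The bounded harmonic function $\arg\varrho$ equals $-\pi/2$ on $E$, and $0$ or $-\pi$ on the rest of $\R$. With \eqref{Pi}, this proves the statements on $E$.

Now let $z=x_j+iy$. If $y\ge y_0$ and $y_0$ is large, then
\[
\arg g'=\arg(z-c_0)-\tfrac12\arg(z-b)+\Or(1/y_0)\in[\tfrac\pi8,\tfrac{7\pi}8].
\]
If $0<y\le y_0$, then $\arg\varrho\in[-\pi+c,-c]$, because $x_j$ is an endpoint of a fixed interval contained in $E$. In this range $\arg(z-c_0)=\pi+\Or(1/t)$. In both ranges, $\partial_y\Re g=-\Im g'\le-c|g'|$. For $y\ge\delta/2$ we have $|g'|\asymp|z-c_0||z-b|^{-1/2}\ge c\tau y^{-1/2}$, and \eqref{gdecay} follows.
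\end{proof}

If $s_1>0$, we also have
\begin{equation}\label{gsoft}
g(z)=\tfrac23(z-b)^{3/2}(1+\Or(t^{-1}))\qquad\text{if }|z-b|\le t/2\text{ or }\Re z\ge b .
\end{equation}

\subsection{Global parametrix}

We write the global parametrix with Green functions and harmonic measures, in the manner of \cite{Widom,SY}. Uniform bounds then follow from the maximum principle.

We first solve \eqref{Jacobi}. Gluing the two copies $\epsilon_l=\pm1$ of $[\alpha_l,\beta_l]$ at their endpoints gives a circle. Since $\omega_n\in\{0,1\}$ at the endpoints, the half-sums in \eqref{Jacobi} define a continuous map from the product of these circles to $\R^m/\mathbb Z^m$. Its $n$-th component winds $\omega_n(\beta_l)-\omega_n(\alpha_l)=\delta_{nl}$ times along the $l$-th circle. The map has degree one, so it is onto.

Let $V$ be the real polynomial of degree less than $m$ with $V(\gamma_l)=-\epsilon_l\sqrt{R(\gamma_l)}$. Let $N$ be the symmetric function given in the upper half plane by
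\begin{equation}\label{N}
N=\mat10{V/P}1\rho^{\sigma_3}Me^{-h\sigma_3}=\mat{\rho e^{-h}}{i\rho e^h}{\frac{V-\sqrt R}P\rho e^{-h}}{i\frac{V+\sqrt R}P\rho e^h}.
\end{equation}
Its determinant is $2i$.

\begin{lemma}\label{lem:N}
$N$ is analytic off $E$ and has the jump \eqref{jumpE}. It has at most inverse fourth-root singularities at the endpoints of $E$, and is bounded near the other $x_j$. As $z\to\infty$,
\begin{equation}\label{Ninf}
\Psi LN^{-1}=\mat10{p_0}1+\Or(z^{-1}),\qquad(\Psi LN^{-1})_{12}=\frac{p_0-p}z+\Or(z^{-2}).
\end{equation}
If $\Im z\ge0$, $|z-b|\ge cB$, and $z$ is at distance at least $\delta/2$ from all $x_j$ and $\gamma_l$, then
\begin{equation}\label{Nbound}
\big\|(\Lambda Ne^{g\sigma_3})^{\pm1}\big\|\le C\,(|z-b|/B)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
On $E$ we have $\arg\rho=-\pi/4$, $e^{h+\bar h}=s$ and $\sqrt R\in i\R$. So the second column of $N_+$ is $s$ times the conjugate of the first. For a symmetric function, this is \eqref{jumpE}.

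On $(b,\infty)$, $\rho$ and $h$ are real. For $x\in J_n$ we have $\arg\rho(x)=-\frac\pi21_{x>\gamma_n}$. The Cauchy-Riemann equations and the formula for harmonic measure as a normal derivative give
\[
\Im G_\gamma(x)=\pi\big(\omega_n(\gamma)-1_{\gamma>x}\big).
\]
Since $1_{x>\gamma_n}+\#\{l:\gamma_l>x\}=n$, condition \eqref{Jacobi} says exactly that $\rho e^{\pm h}$ is real on $J_n$. Thus $N$ has no jump off $E$. If $\gamma_l\in J_l$, then near $\gamma_l$ we have $\rho e^{-\epsilon_lh}=\Or(z-\gamma_l)$ and $\rho e^{\epsilon_lh}=\Or(1)$. By the choice of $V$, the singularity is removable. If $\gamma_l$ is an endpoint, then $V(\gamma_l)=0$. The behavior at $b$ and the $x_j$ can now be read from \eqref{N}.

Near infinity, $\tilde h=h-\frac23(z-t)^{3/2}$ has bounded real part. It is real on the positive axis and imaginary on the negative axis. By reflection it is an odd analytic function of $z^{-1/2}$, which defines $p_0$. Now \eqref{Ninf} follows from (c), $Me^{-\tilde h\sigma_3}M^{-1}=e^{\tilde h\sigma_1}$ and $V/P=\Or(z^{-1})$.

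By the maximum principle, $|\Re d|\le C$. Likewise, $\Re G_\gamma$ lies between $0$ and the Green function of $\C\setminus(-\infty,x_k]$. So $|\Re(h-g)|\le C$ in the region of \eqref{Nbound}. There we also have $|\rho|\asymp|z-b|^{-1/4}$, and $|V/P|\le CB^{1/2}$ by partial fractions. This proves \eqref{Nbound}.
\end{proof}

If $N$ and $\tilde N$ come from two solutions of \eqref{Jacobi}, Liouville's theorem shows that $\tilde NN^{-1}$ is a constant lower triangular matrix with unit diagonal. The first rows therefore agree. They determine $P$, and also $\epsilon_l$ when $\gamma_l\in J_l$. This proves the uniqueness claimed after \eqref{Jacobi}.

\subsection{Local parametrices}

Fix a small $\delta$. Around each $x_j$ take a disk of radius $\delta$ or $2\delta$, chosen so that its boundary is at distance at least $\delta/2$ from the $\gamma_l$. If $s_1>0$, take also the disk $|z-b|<t/4$.

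In each disk we use a conformal coordinate $\zeta$, real on $\R$ and zero at the center. We give a symmetric function $H$ with the jump (b), constant non-zero determinant, and at most a logarithmic singularity at the center. On the upper half of the boundary it satisfies
\begin{equation}\label{Has}
HL=C_*\big(I+\Or(\tau^{-1})\big)e^{-h_*\sigma_3},\qquad|\Re(h_*-g)|\le C .
\end{equation}
The three models are those of \cite{DKMVZ}, \cite{KMVV} and \cite{IK}. In each case \eqref{Has} is the classical expansion \cite[\S\S9.7, 10.40, 13.7]{DLMF}, provided that $L$ changes its value on the imaginary $\zeta$-axis. It actually changes in a narrow sector around that axis. This makes no difference, since $e^{2h_*}$ is exponentially small there.

\paragraph{Near $b$, if $s_1>0$.}
Define $\zeta$ by $g=\frac23\zeta^{3/2}$, and take
\[
H=\Phi(\zeta)s_1^{-\sigma_3/2},\qquad C_*=\zeta^{-\sigma_3/4}M,\qquad h_*=g+\tfrac12\log s_1 .
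\]
By \eqref{gsoft}, the error in \eqref{Has} is in fact $\Or(t^{-3/2})$ here.

\paragraph{Near $x_j$, if $s_js_{j+1}=0$.}
Write $s_{j+1}-s_j=\varsigma\hat s$ with $\varsigma=\pm1$ and $\hat s>0$. Let $y=\zeta^{1/2}=g(x_j)-g(z)$ in the upper half disk. By Lemma \ref{lem:g}, $\zeta/\tau^2$ is conformal uniformly in $t$, and $y>0$ on the side where $s=0$. Take
\[
H=\sqrt{\frac{2\pi}{\hat s}}\mat{I_0(y)}{\frac{i\varsigma\hat s}\pi K_0(y)}{-yI_0'(y)}{-\frac{i\varsigma\hat s}\pi yK_0'(y)},\quad C_*=y^{-\sigma_3/2}\mat1{i\varsigma}{-1}{i\varsigma},\quad h_*=-y+\tfrac12\log\hat s ,
\]
with the modified Bessel functions $I_0,K_0$. The identity $K_0(e^{\mp\pi i}y)=K_0(y)\pm\pi iI_0(y)$ gives both the jump and the first column of $HL$.

\paragraph{Near $x_j$, if $s_js_{j+1}\neq0$.}
Write $\nu=\nu_j$ and $\hat s=\sqrt{s_js_{j+1}}$. Let $\zeta=-2i(g(z)-g(x_j))$, continued from the upper half disk. By Lemma \ref{lem:g}, $\zeta/\tau$ is conformal uniformly in $t$, and $\zeta'(x_j)=2|g'(x_j)|$. With the principal branch of Tricomi's function $U$, set
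\begin{gather*}
f=\Gamma(1+i\nu)e^{-i\zeta/2}{}_1F_1(-i\nu;1;i\zeta),\\
f_1=\frac{\Gamma(1+i\nu)}{\Gamma(-i\nu)}e^{i\zeta/2}U(1+i\nu,1,-i\zeta),\qquad f_2=e^{-i\zeta/2}U(-i\nu,1,i\zeta).
\end{gather*}
The connection formula \cite[13.2.41]{DLMF} reads $f_2-f_1=e^{\mp\pi\nu}f$ for $\pm\Re\zeta>0$. Also, $s=\hat se^{\mp\pi\nu}$ for $\pm\zeta>0$. Let $\tilde f=-\hat sf_1$ in the upper half plane and $\tilde f=-\hat sf_2$ in the lower one. Then $\tilde f_+-\tilde f_-=sf$. Writing $f^*(\zeta)=\overline{f(\bar\zeta)}$, take
\[
H=\hat s^{-1/2}C_*\mat f{\tilde f}{f^*}{-\tilde f^*},\qquad C_*=\mat11i{-i},\qquad h_*=\tfrac i2\zeta-i\nu\log\zeta+\tfrac12\log s_j .
\]
In the upper half plane, for $\pm\Re\zeta>0$,
\[
HL=\hat s^{-1/2}C_*\mat{e^{\pm\pi\nu}f_2}{-\hat sf_1}{-e^{\pm\pi\nu}f_1^*}{\hat sf_2^*},
\]
and \eqref{Has} follows from $U(\alpha,1,x)=x^{-\alpha}(1+\Or(x^{-1}))$.

\paragraph{Matching.}
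In each disk, the symmetric extension $N_*$ of $C_*e^{-h_*\sigma_3}$ has the jump \eqref{jumpE} on $E$ and no other jump. So $A=NN_*^{-1}$ has no jump. Its singularity at the center is at most an inverse square root, hence removable. The local parametrix is $AH$. On the boundary of the disk, \eqref{Nbound} and \eqref{Has} give
\begin{equation}\label{match}
\Lambda AHLN^{-1}\Lambda^{-1}=I+\Or(\tau^{-1}),
\end{equation}
with the better error $\Or(t^{-3/2})$ on the large circle. By the maximum principle, $\Lambda A(x_j)$ is $\Or(1)$ if $s_js_{j+1}\ne0$, and $\Or(\tau^{1/2})$ otherwise.

\subsection{Last transformation}

Define
\[
D=\Lambda\mat10{-p_0}1X\Lambda^{-1},\qquad X=\begin{cases}\Psi(AH)^{-1}&\text{in the disks},\\\Psi LN^{-1}&\text{elsewhere}.\end{cases}
\]
Then $D$ is analytic in the disks, and $D=I+\Or(z^{-1})$ at infinity by \eqref{Ninf}. It has jumps only on the circles, on the vertical rays outside the disks, and, if $s_1>0$, on $(b+t/4,\infty)$. Let $J_D$ be the jump matrix.

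On the circles, $J_D$ is controlled by \eqref{match}. On the rays $x_j\pm iy$, \eqref{gdecay} and \eqref{Nbound} give $J_D-I=\Or(\br y^{1/2}e^{-c\tau\sqrt y})$. On the three rays that leave the large circle, \eqref{gsoft} and \eqref{Nbound} give $J_D-I=\Or(e^{-c|z-b|^{3/2}})$. The large circle has length $\Or(t)$. Altogether, $J_D-I$ is $\Or(\tau^{-1})$ in $L^1$, $L^2$ and $L^\infty$.

The contour consists of a fixed number of circles and rays, so its Cauchy operators are bounded on $L^2$ uniformly in $t$. The small-norm theory of RH problems (see \cite{DKMVZ}) gives
\begin{equation}\label{Dsmall}
D(x_j)=I+\Or(\tau^{-1}),\qquad\lim_{z\to\infty}z(D(z)-I)=\Or(\tau^{-1}).
\end{equation}

\subsection{Asymptotic behavior of $u_1,\dots,u_k$}

The triangular factor in the definition of $D$ does not change first rows. Hence
\begin{equation}\label{Psi11}
\Psi_{11}(x_j)=B^{-1/4}(D\Lambda AH)_{11}(x_j).
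\end{equation}
Put $\Delta=h-h_*$. By \eqref{N}, the first row of $AC_*$ is $(\rho e^{-\Delta},\,i\rho e^\Delta)$.

Suppose that $s_js_{j+1}\ne0$. Near $x_j$, $\Re\Delta$ is bounded and vanishes on $\R$. So $\Delta$ is analytic at $x_j$, and $\Delta(x_j)=i\theta_j$. We also have $f(0)=\Gamma(1+i\nu_j)$ and $\arg\rho(x_j)=-\pi/4$. By \eqref{Dsmall} and \eqref{Psi11},
\[
\Psi_{11}(x_j)=\frac{2|\rho(x_j)\Gamma(1+i\nu_j)|}{\hat s^{1/2}}\cos\Big(\theta_j-\arg\Gamma(1+i\nu_j)+\frac\pi4\Big)+\Or(B^{-1/4}\tau^{-1}).
\]
Here $|\Gamma(1+i\nu_j)|^2=\pi\nu_j/\sinh\pi\nu_j$, $s_{j+1}-s_j=2\hat s\sinh\pi\nu_j$ and $|\rho(x_j)|\asymp B^{-1/4}$. With \eqref{uPsi}, this proves part 1 of Theorem \ref{thm:conn}.

Suppose that $s_js_{j+1}=0$. The first column of $H(x_j)$ is $(\sqrt{2\pi/\hat s},0)^T$, and $B^{-1/4}\tau^{-1/2}=t^{-1/2}$. So \eqref{uPsi}, \eqref{Dsmall} and \eqref{Psi11} give
\[
u_j(-t)=\sqrt{\varsigma/2}\,A_{11}(x_j)+\Or(t^{-1/2}).
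\]
The formula for the first row of $AC_*$ reads
\[
A_{11}-yA_{12}=y^{1/2}\rho e^{-\Delta},\qquad A_{11}+yA_{12}=\varsigma y^{1/2}\rho e^{\Delta}.
\]
Let $z\to x_j$ from the side where $s=0$. The first equation gives the sign of $A_{11}(x_j)$. The product of the two equations gives
\[
A_{11}(x_j)^2=\varsigma\lim_{z\to x_j}y\rho^2=-2\varsigma\,\frac{\Pi(x_j)P(x_j)}{R'(x_j)}.
\]
This proves part 2.

Finally, \eqref{Ninf} shows that $zD_{12}(z)\to B^{1/2}(p_0-p)$ as $z\to\infty$. By \eqref{Dsmall}, $p=p_0+\Or(t^{-1})$. Since $p=(\log F)'(-t)$ by \eqref{pQ}, this proves part 3. \qed

\end{document}
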